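\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\newcommand{\de}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\diam}{\mathrm{diam}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Calabi--Yau degenerations at finite distance]{A short proof of the filling theorem for Calabi--Yau degenerations at finite distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Wang and Tosatti that a one-parameter degeneration of Calabi--Yau manifolds is at finite Weil--Petersson distance exactly when, after a finite base change, it can be filled in by a Calabi--Yau variety with canonical singularities. The proof uses no limiting Hodge theory and no semistable reduction, and it replaces the run of the Minimal Model Program by the finite generation of one adjoint ring. We also reprove the accompanying diameter bound for the Ricci-flat metrics.
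\end{abstract}
\maketitle

\section{Introduction}
Throughout this note, a family is a flat projective holomorphic map $\pi:\X\to\Delta$ onto a disc with coordinate $t$, whose fibers $X_t$ are connected of dimension $n\geq 1$. It is a Calabi--Yau family if $\pi$ is smooth over $\Delta^\times$ and $K_{X_t}$ is trivial for $t\neq 0$. All statements concern the germ at $t=0$, so we shrink $\Delta$ freely. Birational means bimeromorphic over $\Delta$.

For a form $\alpha$ of type $(d,0)$ put $|\alpha|^2=(\mn)^{d^2}\alpha\wedge\ov{\alpha}$. If $\Omega_t$ trivializes $K_{X_t}$ and varies holomorphically with $t\neq 0$, the Weil--Petersson form is
$$\omega_{WP}=-\mn\,\de\ov{\de}\log I,\qquad I(t)=\int_{X_t}|\Omega_t|^2.$$
It is semipositive and does not depend on the choice of $\Omega_t$. The origin is at finite distance if some path in $\Delta^\times$ tending to $0$ has finite length. Since $\omega_{WP}$ pulls back and paths lift, this property is invariant under finite base change.

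A normal projective variety is Calabi--Yau with canonical singularities if its regular locus carries a nowhere vanishing holomorphic form of top degree, which extends holomorphically to one (equivalently, every) resolution.

Wang \cite{Wa} showed that a central fiber of this kind lies at finite distance, and asked about the converse. He later derived it from the minimal model conjectures \cite{Wa2}, and Tosatti \cite{To} proved it unconditionally. Our aim is a simpler proof of the two theorems of \cite{To}. The first one reads as follows.

\begin{theorem}\label{main}
Let $\X\to\Delta$ be a Calabi--Yau family with $\X$ normal, $X_0$ reduced, and $K_{\X/\Delta}$ trivialized by a section $\Omega$. Let $\mathcal{L}$ be a relatively ample line bundle. For $t\neq 0$ let $\Omega_t=\Omega|_{X_t}$, and let $\omega_t$ be the Ricci-flat K\"ahler metric in $c_1(\mathcal{L}|_{X_t})$. The following are equivalent, where $C>0$ denotes some constant independent of $t\neq 0$:
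\begin{itemize}
\item[(a)] $X_0$ is normal with canonical singularities;
\item[(b)] a resolution of some irreducible component of $X_0$ carries a nonzero holomorphic $n$-form;
\item[(c)] $I(t)\leq C$;
\item[(d)] $\omega_t^n\geq C^{-1}|\Omega_t|^2$ on $X_t$.
\end{itemize}
They imply the next two conditions, which are equivalent to each other:
\begin{itemize}
\item[(e)] $\diam(X_t,\omega_t)\leq C$;
\item[(f)] $\vol_{\omega_t}B_{\omega_t}(p,r)\geq C^{-1}r^{2n}$ whenever $p\in X_t$ and $0<r\leq\diam(X_t,\omega_t)$.
\end{itemize}
\end{theorem}

In \cite{To} the pair $(\X,X_0)$ is required to be dlt. Of that hypothesis we only need that $X_0$ is reduced. Takayama \cite{Ta} later showed that, in the setting of \cite{To}, $(e)$ also implies $(a)$; we do not reprove this. The second theorem is the answer to Wang's question.

\begin{theorem}\label{fill}
For a Calabi--Yau family $\X\to\Delta$, the origin is at finite Weil--Petersson distance if and only if some finite base change of $\X$ is birational to a family whose central fiber is Calabi--Yau with canonical singularities. In that case the birational map can be chosen to be an isomorphism over $\Delta^\times$.
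\end{theorem}

The proof in \cite{To} starts with semistable reduction. It then applies Wang's criterion for finite distance \cite{Wa} (see also \cite{Ha}), which rests on the nilpotent orbit theorem and the Clemens--Schmid sequence. Next it runs a semistable Minimal Model Program, whose termination is due to Fujino \cite{Fu1}, and follows one component through it using the uniruledness of contracted divisors. The structure theory of dlt pairs finishes the argument. As far as we know, later accounts follow the same route (see \cite{Zh}, and \cite{KNX} for minimal models over an analytic disc).

We use three direct arguments instead. A change of variables shows that $I$ is a polynomial in $\log|t|$ up to a negligible error, so that the distance is finite exactly when the poles of a suitable volume form are disjoint (Lemma \ref{wp}). One residue sequence detects canonical singularities (Lemma \ref{res}). The filling is obtained by deleting an effective canonical divisor from a resolution, and compactifying what is left without adding any divisor (Lemma \ref{cpt}).

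Apart from resolution of singularities and textbook material, we quote two general theorems.
\begin{itemize}
\item[(GR)] If $f:Y\to\X$ is a projective bimeromorphic morphism from a complex manifold, then $R^1f_*K_Y=0$ \cite{GR,Tk}.
\item[(FG)] If $\pi:Y\to\Delta$ is projective, $Y$ is smooth, $H\subset Y$ is a smooth divisor and $l\geq 2$ is an integer, then $\bigoplus_{m\geq 0}\pi_*\cO_Y(m(lK_Y+H))$ is a finitely generated $\cO_\Delta$-algebra near $0$.
\end{itemize}
Statement (FG) is finite generation for the klt pair $(Y,\frac{1}{l}H)$. It is due to \cite{BCHM} in the algebraic case, and over a disc it is contained in \cite[Theorem 1.3]{DHP} and in \cite{Fu2}. It is a deep result, and we do not eliminate it. However, the earlier proof already relies on \cite{BCHM}, while (FG) can be proved without any Minimal Model Program \cite{CL}.

Several of our ideas have precedents. The expansion of $I$ is a special case of Barlet's expansions of fiber integrals \cite{Ba}, and its order of growth is computed by direct integration in \cite{BJ,EFM}. Lemma \ref{res} adapts the Koll\'ar--Shokurov proof of connectedness and inversion of adjunction \cite[\S 5.4]{KM}. The model in Lemma \ref{cpt} is the canonical model of $K_Y+\ve H$, which is obtained in \cite{KNX} from the Minimal Model Program. Our bound on pole orders there is a quantitative form of Zariski's lemma, which also drives the termination argument of \cite{Fu1}. The proof of the diameter bound shortens the argument of \cite{RZ,LT}, whose first step goes back to \cite{DPS}.

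\section{Proofs of the main results}
Let $\X\to\Delta$ be a Calabi--Yau family. An \emph{snc model} is a projective resolution $Y\to\X$, isomorphic over $\Delta^\times$, such that $Y_0=\sum b_iD_i$ has simple normal crossing support. A \emph{volume form} is a meromorphic $(n+1)$-form $\theta$ on $Y$ with no zeros or poles outside $Y_0$. By Grauert's base change theorem, a generator of the line bundle $\pi_*K_Y$ is an example.

Given $\theta$, define $\Omega_t$, and hence $I$, by $\theta=\Omega_t\wedge dt/t$. Write $t=e^{-y+\mn x}$, fix $y_0$ large, and for $s\in\mathbb{R}$ put
\begin{equation}\label{mellin}
M(s)=\int_{\{y>y_0\}}|t|^{2s}|\theta|^2=2\int_{y_0}^\infty\!\int_0^{2\pi}e^{-2sy}I\,dx\,dy.
\end{equation}
The first integral can be computed on any birational model.

Let $e_i=1+\mathrm{ord}_{D_i}\theta$. In coordinates adapted to $Y_0$, the density of $|t|^{2s}|\theta|^2$ is comparable to $\prod|z_i|^{2(sb_i+e_i)-2}$. Therefore
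\begin{equation}\label{conv}
M(s)<\infty\iff s>-\min_i (e_i/b_i).
\end{equation}
We call $\theta$ \emph{normalized} if $M(s)$ is finite exactly for $s>0$. By \eqref{conv}, this means that $\theta$ has poles and that they are all simple. In this case the same local expression gives
\begin{equation}\label{order}
M(s)\asymp s^{-k}\quad\text{as }s\to 0^+,
\end{equation}
where $k\geq 1$ is the largest number of polar components of $\theta$ through one point, and $\asymp$ means that the ratio is bounded away from $0$ and $\infty$. If $k=1$, the poles are disjoint, so the residue of $\theta$ on each of them is a nonzero holomorphic $n$-form.

\begin{lemma}\label{wp}
If $\theta$ is normalized, then
$$0\text{ is at finite distance}\iff I\text{ is bounded}\iff k=1.$$
\end{lemma}

\begin{proof}
Let $b=\max b_i$ and $\ve=1/(2b)$. We claim that every derivative of $I$ in $(x,y)$ of order at least $n+1$ is $O(e^{-\ve y})$.

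Cover $Y_0$ by finitely many coordinate polydiscs of radius at most $1$ in which, after relabeling, $t=z_0^{b_0}\cdots z_p^{b_p}$. In such a chart $\theta$ is a holomorphic multiple of
$$\theta_0=\frac{dz_0}{z_0}\wedge\dots\wedge\frac{dz_p}{z_p}\wedge dz_{p+1}\wedge\dots\wedge dz_n.$$
By a partition of unity, $I$ is a finite sum of functions
$$F_\phi(t)=\int_{\{z_0^{b_0}\cdots z_p^{b_p}=t\}}\phi\,d\mu_t,\qquad \mu_t=\left|\frac{\theta_0}{dt/t}\right|^2,$$
with $\phi$ smooth and compactly supported in the unit polydisc. On the part of the fiber inside this polydisc we have $|t|\leq|z_j|\leq 1$ for $j\leq p$, so its $\mu_t$-mass is $O(y^p)$.

For $j\leq p$ and $w\in\mathbb{C}$, multiplying $z_j$ by $e^{w/b_j}$ preserves $\theta_0$ and $dt/t$, and so carries $\mu_t$ to $\mu_{e^wt}$. Differentiating at $w=0$ gives
$$t\de_tF_\phi=b_j^{-1}F_{z_j\de_{z_j}\phi},\qquad \bar t\de_{\bar t}F_\phi=b_j^{-1}F_{\bar z_j\de_{\bar z_j}\phi}.$$
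We are free to choose $j$ at each differentiation. If we differentiate at least $n+1$ times, we can use every $j\in\{0,\dots,p\}$. The result is a function $F_\psi$ with $|\psi|\leq C|z_0\cdots z_p|\leq C|t|^{1/b}$, which proves the claim.

By the claim, the function
$$r(x,y)=\frac{(-1)^{n+1}}{n!}\int_0^\infty v^n\,(\de_y^{n+1}I)(x,y+v)\,dv$$
is $O(e^{-\ve y})$ together with all its derivatives. Integration by parts gives $\de_y^{n+1}r=\de_y^{n+1}I$, so $I-r=\sum_{j\leq n}c_j(x)y^j$. Since $\de_x^{n+1}(I-r)\to 0$ as $y\to\infty$, each $c_j$ is a polynomial. It is also periodic, hence constant. Thus
$$I=P(y)+r$$
for a real polynomial $P$. Substituting this in \eqref{mellin} and comparing with \eqref{order}, we see that $P$ has degree $k-1$ and positive leading coefficient. In particular $I$ is bounded if and only if $k=1$. Moreover,
$$-(\de_x^2+\de_y^2)\log I=-(\log P)''+O(e^{-\ve y}).$$
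If $k=1$ this is $O(e^{-\ve y})$, and a radial path has finite length. If $k>1$ it is asymptotic to $(k-1)/y^2$, uniformly in $x$, and every path tending to $0$ has length at least $C^{-1}\int^\infty dy/y=\infty$.
\end{proof}

In the next lemma the fibers over $\Delta^\times$ may be singular, and $M(s)$ denotes the first integral in \eqref{mellin}, taken over the regular locus of $\X$.

\begin{lemma}\label{res}
Let $\X\to\Delta$ be a family with $\X$ normal and $X_0$ reduced, and let $\theta$ be a meromorphic form such that $t\theta$ trivializes $K_\X$. If $X_0$ satisfies $(b)$, then it is Calabi--Yau with canonical singularities, and $M(s)\asymp s^{-1}$.
\end{lemma}

\begin{proof}
Take a projective resolution $f:Y\to\X$ on which the strict transform $D$ of the given component is smooth, and let $0\neq\eta\in H^0(D,K_D)$. By (GR), the sequence
\begin{equation}\label{seq}
0\to f_*K_Y\to f_*K_Y(D)\xrightarrow{\ \mathrm{Res}\ }f_*K_D\to 0
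\end{equation}
is exact. Since $\X$ is normal, $f_*K_Y\subset\cO_\X\, t\theta$ and $f_*K_Y(D)\subset\cO_\X\,\theta$. So near each point of $X_0$ we can lift $\eta$ to a section $g\theta$ of $f_*K_Y(D)$, with $g$ holomorphic and unique modulo $t$.

The restrictions $g|_{X_0}$ glue to a holomorphic function on $X_0$, which is constant because $X_0$ is compact, connected and reduced. The constant is nonzero, since $\eta\neq 0$ and $t\theta$ has no pole along $D$. Hence each $g$ is a unit along $X_0$, and $\theta$ itself is a section of $K_Y(D)$.

Thus the polar divisor of $\theta$ on $Y$ is exactly $D$, which gives $M(s)\asymp s^{-1}$. It also gives $X_0=f(D)$, because $\theta$ has a pole along every component of $X_0$. Let $\rho=\mathrm{Res}_D\theta$. By \eqref{seq},
$$(f_*\cO_D)\,\rho\subset f_*K_D=\cO_{X_0}\,\rho,$$
so $f_*\cO_D=\cO_{X_0}$ and $X_0$ is normal. By adjunction, $\rho$ is a nowhere vanishing form on the regular locus of $X_0$. It is holomorphic on the resolution $D$, so $X_0$ is Calabi--Yau with canonical singularities.
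\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Regard $\theta=\Omega\wedge dt/t$ as a volume form on an snc model. It has a simple pole along the strict transform of each component of $X_0$. Let $V=\int_{X_t}\omega_t^n$, which is independent of $t$.

$(a)\Rightarrow(b)$: by adjunction $\Omega$ trivializes $K_{X_0}$, and by $(a)$ this trivialization extends holomorphically to a resolution.

$(b)\Rightarrow(a),(c)$: Lemma \ref{res} gives $(a)$ and $M(s)\asymp s^{-1}$. So $\theta$ is normalized with $k=1$, and Lemma \ref{wp} gives $(c)$.

$(c)\Rightarrow(b)$: by \eqref{mellin} we have $M(s)\leq C/s$ for $s>0$. So $\theta$ is normalized with $k=1$, and its residue is the required form.

$(c)\Leftrightarrow(d)$: Ricci-flatness means that $\omega_t^n=VI(t)^{-1}|\Omega_t|^2$.

$(d)\Rightarrow(e)$: near a regular point of $X_0$ the map $\pi$ is a projection $B\times\Delta\to\Delta$, where $B\subset\mathbb{C}^n$ is a ball with Euclidean K\"ahler form $\beta$. We view $B$ as a subset of each $X_t$. Let $\omega_{FS}$ be the Fubini--Study form of an embedding $\X\subset\Delta\times\mathbb{CP}^N$. After shrinking $B$ we have $\beta\leq C\omega_{FS}$ on $B$, and $\beta^n\leq C\omega_t^n$ by $(d)$.

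For $p\in X_t$, let $u_p$ be the $\omega_t$-distance from $p$, and let $r_p$ be its Euclidean average over $B$. Since $u_p$ is $1$-Lipschitz for $\omega_t$,
$$\int_B|du_p|_\beta^2\,\beta^n\leq C\int_B\omega_t\wedge\beta^{n-1}\leq C\int_{X_t}\omega_t\wedge\omega_{FS}^{n-1},$$
and the last integral is independent of $t$. By the Poincar\'e and Chebyshev inequalities there is $a>0$, independent of $p$ and $t$, such that $|u_p-r_p|<a$ on at least half of $B$. If $r_p>a$, Bishop--Gromov comparison for the balls of radii $r_p\pm a$ about $p$ gives
$$C^{-1}\leq\int_{\{|u_p-r_p|<a\}}\omega_t^n\leq\left(1-\Big(\frac{r_p-a}{r_p+a}\Big)^{2n}\right)V\leq\frac{4naV}{r_p}.$$
So $r_p\leq C$ in all cases. Averaging $\mathrm{dist}(p,q)\leq u_p+u_q$ over $B$ proves $(e)$.

$(e)\Leftrightarrow(f)$: by Bishop--Gromov, the minimum of $r^{-2n}\vol_{\omega_t}B_{\omega_t}(p,r)$ over $0<r\leq\diam(X_t,\omega_t)$ is attained at the diameter. Its value there is a fixed multiple of $\diam(X_t,\omega_t)^{-2n}$.
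\end{proof}

The filling in Theorem \ref{fill} comes from the following lemma.

\begin{lemma}\label{cpt}
Let $Y$ be an snc model. Suppose that $K_Y\sim E$, where $E\geq 0$ is supported on $Y_0$ and does not contain the component $D_0$. Then $U=Y\setminus\mathrm{Supp}\,E$ is a Zariski open subset of a normal family $Z\to\Delta$ birational to $Y$, such that $Z\setminus U$ lies in $Z_0$ and has codimension at least $2$ in $Z$.
\end{lemma}

\begin{proof}
Let $A$ be a relatively very ample line bundle on $Y$. Let $R_m$ be the $\mathbb{C}\{t\}$-module of germs along $Y_0$ of meromorphic sections of $mA$ that are holomorphic on $U$. We first show that these sections have poles of order $O(m)$.

For $0\neq\sigma\in R_m$, write $\mathrm{div}\,\sigma=G+\sum c_ib_iD_i$, where $c_i\in\mathbb{Q}$ and $G\geq 0$ contains no $D_i$. The numbers $d_{ij}=b_ib_j\,A^{n-1}\cdot D_i\cdot D_j$ are symmetric and satisfy $\sum_id_{ij}=0$. For $i\neq j$ they are nonnegative integers, positive when $D_i$ meets $D_j$. Since $A^{n-1}\cdot G\cdot D_j\geq 0$,
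$$mb_j\,A^n\cdot D_j\geq\sum_i(c_i-c_j)d_{ij}.$$
Fix $c\in\mathbb{R}$ and sum over $J=\{j:c_j\leq c\}$. The terms with $i,j\in J$ cancel, and we get
$$m\,A^n\cdot Y_0\geq\sum_{j\in J,\ i\notin J}(c_i-c_j)d_{ij}.$$
If $J$ and its complement are nonempty, then some $d_{ij}$ in this sum is positive, because $Y_0$ is connected. So when the $c_i$ are listed in increasing order, consecutive values differ by at most $m\,A^n\cdot Y_0$. As $c_0\geq 0$, there is an integer $l\geq 2$, independent of $m$ and $\sigma$, with $c_ib_i\geq-ml$ for all $i$.

Choose a smooth $H\in|A|$ by Bertini's theorem. We have shown that
$$R=\bigoplus_{m\geq 0}R_m=\bigoplus_{m\geq 0}\pi_*\cO_Y(m(A+lE))_0\cong\bigoplus_{m\geq 0}\pi_*\cO_Y(m(lK_Y+H))_0,$$
where the subscript denotes the stalk at $0$. By (FG), $R$ is finitely generated. Replacing $A$ by a multiple, we may assume that $R_1$ generates $R$.

Choose generators of the module $R_1$ that include sections of $A$ embedding $Y$ over $\Delta$. They define a meromorphic map $Y\dashrightarrow\Delta\times\mathbb{CP}^N$, holomorphic on $U$, whose inverse on the image is a linear projection. So the normalization $Z$ of the image is a family birational to $Y$. It contains $U$ as a Zariski open subset, it equals $Y$ over $\Delta^\times$, and $\cO_Z(1)|_U=A|_U$.

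Suppose that $Z\setminus U$ contains a prime divisor $F$. For large $m$ the sheaf $\cO_Z(F)\otimes\cO_Z(m)$ is globally generated, so $\cO_Z(m)$ has a meromorphic section with polar divisor exactly $F$. This section is holomorphic on $U$ and meromorphic on $Y$, so it lies in $R_m$. It is then a polynomial in the chosen generators, and hence holomorphic on $Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fill}]
Suppose first that, after a base change, $\X$ is birational to a family $Z$ with $Z_0$ Calabi--Yau with canonical singularities. Canonical singularities are Cohen--Macaulay \cite[Theorems 5.10 and 5.22]{KM}, so the Cartier divisor $Z_0$ is normal and Gorenstein. Hence so is $Z$, and $K_Z|_{Z_0}\cong K_{Z_0}$ is trivial.

Take a holomorphic volume form on an snc model $Y$ of $\X$. It gives a nonzero section of $K_Z$, because $Z\dashrightarrow Y$ is defined outside codimension $2$. Dividing by a power of $t$, we obtain a volume form $\theta$ such that $t\theta$ is a section of $K_Z$ that does not vanish identically on $Z_0$. As $K_Z|_{Z_0}$ is trivial, $t\theta$ vanishes nowhere near $Z_0$. Lemma \ref{res}, applied to $Z$, gives $M(s)\asymp s^{-1}$. So on $Y$ the form $\theta$ is normalized with $k=1$, and the distance is finite by Lemma \ref{wp}.

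Conversely, suppose that the distance is finite. Take an snc model $Y$ and a volume form $\theta$, and label the components so that $e_0/b_0=\min(e_i/b_i)$. Make the base change $t=\tau^{b_0}$, and let $Y'$ be an snc model of the pullback of $Y$. The integral \eqref{mellin} for the volume form $\theta'=\tau^{-e_0}\theta$ on $Y'$ equals $b_0M((s-e_0)/b_0)$, so $\theta'$ is normalized by \eqref{conv}. Near a general point of $D_0$ we have $t=z_0^{b_0}$. The normalization of the pullback of this chart consists of $b_0$ copies of it, on each of which $\tau$ is a root of unity times $z_0$. So $Y'_0$ has a component of multiplicity one along which $\theta'$ has a simple pole.

Dropping the primes, we may therefore assume that $\theta$ is normalized, $b_0=1$ and $e_0=0$. The canonical divisor
$$E=\mathrm{div}(t\theta)=\sum_i(b_i+e_i-1)D_i$$
is then effective and does not contain $D_0$. Let $Z\supset U$ be the family given by Lemma \ref{cpt}.

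Since $Z\setminus U$ has codimension at least $2$, the form $t\theta$ trivializes $K_Z$. Every $D_i$ not contained in $E$ has $b_i=1$, so $Z_0$ is generically reduced. Being a Cartier divisor in a normal space, it is reduced. Finally, $k=1$ by Lemma \ref{wp}, so the residue of $\theta$ is a nonzero holomorphic $n$-form on $D_0$, which is birational to a component of $Z_0$. By Lemma \ref{res}, $Z_0$ is Calabi--Yau with canonical singularities.
\end{proof}

The proofs of $(c)\Rightarrow(d)\Rightarrow(e)\Rightarrow(f)$ use $\mathcal{L}$ only over $\Delta^\times$. Applied to $Z$, they show that $(e)$ and $(f)$ hold for every polarized Calabi--Yau family at finite distance.

\begin{thebibliography}{99}
\bibitem{Ba} Barlet, D. {\em D\'eveloppement asymptotique des fonctions obtenues par int\'egration sur les fibres}, Invent. Math. {\bf 68} (1982), 129--174.
\bibitem{BCHM} Birkar, C., Cascini, P., Hacon, C.D., McKernan, J. {\em Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. {\bf 23} (2010), 405--468.
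\bibitem{BJ} Boucksom, S., Jonsson, M. {\em Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. {\bf 4} (2017), 87--139.
\bibitem{CL} Cascini, P., Lazi\'c, V. {\em New outlook on the minimal model program, I}, Duke Math. J. {\bf 161} (2012), 2415--2467.
\bibitem{DHP} Das, O., Hacon, C.D., P\u{a}un, M. {\em On the $4$-dimensional minimal model program for K\"ahler varieties}, Adv. Math. {\bf 443} (2024), 109615; arXiv:2205.12205.
\bibitem{DPS} Demailly, J.-P., Peternell, T., Schneider, M. {\em K\"ahler manifolds with numerically effective Ricci class}, Compositio Math. {\bf 89} (1993), 217--240.
\bibitem{EFM} Eriksson, D., Freixas i Montplet, G., Mourougane, C. {\em Singularities of metrics on Hodge bundles and their topological invariants}, Algebr. Geom. {\bf 5} (2018), 742--775.
\bibitem{Fu1} Fujino, O. {\em Semi-stable minimal model program for varieties with trivial canonical divisor}, Proc. Japan Acad. Ser. A Math. Sci. {\bf 87} (2011), 25--30.
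\bibitem{Fu2} Fujino, O. {\em Minimal model program for projective morphisms between complex analytic spaces}, arXiv:2201.11315.
\bibitem{GR} Grauert, H., Riemenschneider, O. {\em Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf komplexen R\"aumen}, Invent. Math. {\bf 11} (1970), 263--292.
\bibitem{Ha} Hayakawa, Y. {\em Degeneration of Calabi-Yau manifold with Weil-Petersson metric}, arXiv:alg-geom/9507016.
\bibitem{KM} Koll\'ar, J., Mori, S. {\em Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem{KNX} Koll\'ar, J., Nicaise, J., Xu, C. {\em Semi-stable extensions over $1$-dimensional bases}, Acta Math. Sin. (Engl. Ser.) {\bf 34} (2018), 103--113.
\bibitem{LT} Li, Y., Tosatti, V. {\em Diameter bounds for degenerating Calabi-Yau metrics}, arXiv:2006.13068.
\bibitem{RZ} Rong, X., Zhang, Y. {\em Continuity of extremal transitions and flops for Calabi-Yau manifolds}, J. Differential Geom. {\bf 89} (2011), 233--269.
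\bibitem{Ta} Takayama, S. {\em On moderate degenerations of polarized Ricci-flat K\"ahler manifolds}, J. Math. Sci. Univ. Tokyo {\bf 22} (2015), 469--489.
\bibitem{Tk} Takegoshi, K. {\em Relative vanishing theorems in analytic spaces}, Duke Math. J. {\bf 52} (1985), 273--279.
\bibitem{To} Tosatti, V. {\em Families of Calabi--Yau manifolds and canonical singularities}, Int. Math. Res. Not. IMRN {\bf 2015}, no. 20, 10586--10594; arXiv:1311.4845.
\bibitem{Wa} Wang, C.-L. {\em On the incompleteness of the Weil-Petersson metric along degenerations of Calabi-Yau manifolds}, Math. Res. Lett. {\bf 4} (1997), 157--171.
\bibitem{Wa2} Wang, C.-L. {\em Quasi-Hodge metrics and canonical singularities}, Math. Res. Lett. {\bf 10} (2003), 57--70.
\bibitem{Zh} Zhang, Y. {\em Degeneration of Ricci-flat Calabi-Yau manifolds and its applications}, arXiv:1507.07674.
\end{thebibliography}
\end{document}
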